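\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ed}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\we}{\wedge}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\title{Connection formulations of real Lorentzian gravity\\ with Yang--Mills fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give closed-form pure connection and constraint-free BF actions for real Lorentzian gravity with an enlarged gauge group $G$. For the Lorentz group they reduce to Mitsou's actions for vacuum General Relativity. For larger groups such actions were thought to have no classical solutions. We show that Einstein metrics solve them and that the second-class constraints of General Relativity survive. On an open set of the non-linear phase space there are $2\dim G-10$ degrees of freedom, six fewer than in a generic theory of this type. The maximally symmetric vacua can be ghost-free if and only if the gauge algebra is the direct sum of the Lorentz algebra and a compact one. In that case the BF action allows any cosmological constant and any gauge couplings. It coincides with Einstein--Yang--Mills theory up to non-minimal couplings, whose length scale can be made arbitrarily small.
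\end{abstract}

\section{Introduction \& summary}

Of all the actions for General Relativity (GR), those that depend on nothing but a gauge connection come closest to our description of the other forces. They also suggest a way of including these forces, which is to keep the action and enlarge the group (see \cite{KP} for a review). Starting from the chiral Plebanski action \cite{Plebanski}, Capovilla, Jacobson and Dell \cite{CJD} eliminated all fields but the connection and one density, and Krasnov \cite{Krasnov2011} eliminated the density too. In Lorentzian signature these actions are complex and need reality conditions. A real one was found by Mitsou \cite{Mitsou},
\beq \label{eq:Mitsou}
S = \frac{1}{2\varkappa\Lambda} \int \left[ \Tr \sqrt{z \cX z} \right]^2 , \qquad \cX^{ab}{}_{cd} = F^{ab} \we F_{cd} \, , \qquad \varkappa := 8\pi G_N \, ,
\eeq
where the constant matrix $z$ contains the Immirzi parameter. The same paper gives a real version of the constraint-free BF action of Herfray and Krasnov \cite{HK,Krasnov2017}, which also covers $\Lambda = 0$. Both describe the vacuum only.

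Enlarging the group has proved difficult. The chiral extensions \cite{Peldan,CP,TGK} are complex. The real extensions \cite{Smolin,LSS} relax the simplicity constraints. Already for the Lorentz group this generically adds six degrees of freedom \cite{AK}, those of a second graviton and a scalar \cite{Speziale}, and it was argued in \cite{Mitsou} that one graviton is then a ghost. Krasnov and Mitsou \cite{KM} showed that avoiding the extra modes is delicate: it takes six primary and six secondary constraints, and their deformations of \eqref{eq:Mitsou} that keep the former lose the latter. One would therefore like to extend \eqref{eq:Mitsou} itself. However, $\cX$ has rank at most six, and section 9 of \cite{Mitsou} concludes from this that there are no solutions when $n := \dim G > 6$, unless new dynamical fields are added. More recently, Neiman \cite{Neiman} wrote a real action for Einstein--Yang--Mills (EYM) theory with $\Lambda \neq 0$ that has no vierbein or 2-form. It retains auxiliary 0-forms for both the Weyl and the Yang--Mills curvatures.

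In this paper we show that the group can be enlarged with no additional fields and no second graviton. Let $h$ be an invariant metric on the Lie algebra $\fg$ of $G$. In place of the $n \times n$ matrix $\cX$ we use
\beq
(F^\dagger F)^{\mu\nu}{}_{\rho\sigma} := \frac{1}{2}\, \epsilon^{\mu\nu\alpha\beta} h_{AB} F^A_{\alpha\beta} F^B_{\rho\sigma} \, ,
\eeq
which is a $6 \times 6$ matrix in pairs of space-time indices for every $G$. The pure connection action is
\beq \label{eq:SPC}
S[A] = \frac{1}{2\lambda} \int \left[ \Tr \sqrt{F^\dagger F} \right]^2 ,
\eeq
with $\lambda \neq 0$ a constant. The constraint-free BF action, for a $\fg$-valued 2-form $P$ and an invertible invariant matrix $m$ on $\fg$, is
\beq \label{eq:SBF}
S[A,P] = \int \left\{ \Tr \big( P^\dagger F \big) + \frac{1}{2}\, \Tr \big( P^\dagger m P \big) + \frac{1}{2\lambda} \left[ \Tr \sqrt{P^\dagger m^2 P} \right]^2 \right\} .
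\eeq
Both are real and analytic wherever the matrix under the root has no eigenvalue in $(-\infty,0]$. For $\fg = \mathfrak{so}(1,3)$ they are the actions of \cite{Mitsou}. Suppose now that $\fg$ contains a Lorentz subalgebra which is non-degenerate for $h$ and preserved by $m$. We establish the following.
\begin{enumerate}
\item The Einstein metrics with the cosmological constant \eqref{eq:Lambda} are solutions, subject only to the above eigenvalue condition. The no-go statement of \cite{Mitsou} therefore does not apply to these actions.
\item The six primary simplicity constraints generate six secondary ones for every $G$, at the fully non-linear level. There are $2n-10$ degrees of freedom, against $2n-4$ for a generic function of $\cX$ \cite{KM}. This holds on an open set containing the maximally symmetric vacuum, provided the constant $\sigma$ of \eqref{eq:Psi} is not zero. The linearized theory has the same count.
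\item That vacuum is ghost-free if and only if $\fg = \mathfrak{so}(1,3) \oplus \fk$ and $\sigma h$ is negative definite on $\fk$. In particular, $\fk$ must be the algebra of a compact group.
\item For every such $\fk$, every $\Lambda$ and all gauge couplings, \eqref{eq:SBF} contains a family of theories labelled by a length $\ell$. Their exact vierbein form \eqref{eq:EYM} is analytic in $\ell^2$, and at $\ell = 0$ it is the EYM Lagrangian.
\end{enumerate}
Unlike the action of \cite{Neiman}, ours do not describe minimally coupled EYM theory exactly. In \eqref{eq:SBF} the scale of the non-minimal couplings is free and can be the Planck length. In \eqref{eq:SPC} it is tied to $\Lambda$.

Our starting point is the version of the simplicity constraints with space-time indices. For six-dimensional algebras it is due to Reisenberger \cite{Reisenberger} and De Pietri and Freidel \cite{DPF}, and its canonical structure was studied in \cite{BHNR}. An auxiliary field acting on the 2-form indices was used for larger groups in \cite{LSS}, but with a cubic potential, so that it is not a Lagrange multiplier there. The elimination of auxiliary fields through a matrix square root follows \cite{Krasnov2011,Mitsou}. The use of a topological term to remove the constraints from a BF action follows \cite{Krasnov2017}.

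Section \ref{sec:notation} sets up the algebra and section \ref{sec:Plebanski} introduces a Plebanski action for arbitrary $G$. From it we obtain \eqref{eq:SPC} in section \ref{sec:PC} and \eqref{eq:SBF} in section \ref{sec:BF}. Section \ref{sec:Einstein} relates these to the Einstein and EYM theories. Section \ref{sec:canonical} contains the constraint analysis, section \ref{sec:linear} the linearized theory, and section \ref{sec:ghost} the classification of the ghost-free cases.

\section{Notation and useful identities} \label{sec:notation}

The algebra $\fg$ is real and need not be semi-simple. We write $X \cdot X' := h_{AB} X^A X'^B$ for its non-degenerate invariant metric. A constant matrix on $\fg$ is called invariant if it commutes with the adjoint action and is symmetric with respect to $h$. All our considerations are local. We work in an oriented chart and identify a 4-form with its coefficient along $\ed^4 x$.

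Let $\theta^I$ be the six 2-forms $\ed x^\mu \we \ed x^\nu$ with $\mu < \nu$, and set $\theta^I \we \theta^J = \epsilon^{IJ} \ed^4 x$. The matrix $\epsilon$ is symmetric, with signature $(3,3)$. A $\fg$-valued 2-form $U = U^A_I \theta^I$ is then an $n \times 6$ matrix. Linear maps of $\fg$ act on it from the left, and linear maps $\Psi$ of 2-forms act from the right. We define the real adjoints
\beq
U^\dagger := \epsilon\, U^T h \, , \qquad \Psi^\dagger := \epsilon\, \Psi^T \epsilon^{-1} \, ,
\eeq
and call $\Psi$ symmetric if $\Psi^\dagger = \Psi$. For an invariant matrix $m$,
\beq
(m U \Psi)^\dagger = \Psi^\dagger U^\dagger m \, , \qquad (U^\dagger U')^\dagger = U'^\dagger U \, , \qquad \Tr (U^\dagger U') = h_{AB}\, U^A \we U'^B \, .
\eeq
Thus $U^\dagger U$ is a symmetric, gauge-invariant map of 2-forms with density weight one.

We call $U$ \emph{admissible} if $U^\dagger U$ has no eigenvalue in $(-\infty,0]$. This is an open condition. A real matrix with this property has a unique square root with spectrum in the open right half-plane. That root is real, depends analytically on the matrix, and is a polynomial in it \cite{Higham}. It is the one we always use. In particular, $\sqrt{U^\dagger U}$ is symmetric and has positive trace.

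Both of our actions come from the following elimination of auxiliary fields. Fix $\lambda \neq 0$ and consider
\beq \label{eq:aux}
\Tr \Big[ B^\dagger U - \frac{1}{2}\, \Psi B^\dagger B \Big] + \phi \left( \Tr\, \Psi - \lambda \right)
\eeq
as a function of a $\fg$-valued 2-form $B$, a symmetric $\Psi$ and a 4-form $\phi$. Its stationary points obey
\beq \label{eq:auxeq}
U = B \Psi \, , \qquad B^\dagger B = 2\phi\, \one \, , \qquad \Tr\, \Psi = \lambda \, .
\eeq
We call a solution \emph{principal} if $\phi > 0$ and the spectrum of $\Psi/\lambda$ lies in the open right half-plane. The first two equations give $U^\dagger U = 2\phi \Psi^2$. For a principal solution $U$ is therefore admissible, and $\sqrt{U^\dagger U} = |\lambda| \sqrt{2\phi}\; \Psi/\lambda$. Taking the trace, we find
\beq \label{eq:auxsol}
2\phi = \frac{\tau^2}{\lambda^2} \, , \qquad \Psi = \frac{\lambda}{\tau} \sqrt{U^\dagger U} \, , \qquad B = U \Psi^{-1} \, , \qquad \tau := \Tr \sqrt{U^\dagger U} \, .
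\eeq
Conversely, for admissible $U$ these formulas solve \eqref{eq:auxeq}, because $B^\dagger B = \Psi^{-1} U^\dagger U \Psi^{-1} = (\tau/\lambda)^2 \one$. So a principal solution exists exactly when $U$ is admissible, and it is then unique and analytic in $U$. The value of \eqref{eq:aux} on it is $\lambda\phi$. Since the point is stationary, only the explicit dependence on $U$ contributes to the variation of this value. Hence
\beq \label{eq:V}
\cV(U) := \frac{1}{2\lambda} \left[ \Tr \sqrt{U^\dagger U} \right]^2 = \lambda \phi \, , \qquad \delta \cV = \Tr \big( B^\dagger \delta U \big) \, .
\eeq

We also need some facts about $\fl := \mathfrak{so}(1,3)$. With signature $(-,+,+,+)$ and $\varepsilon_{0123} = 1$, let
\beq
\langle X, X' \rangle := \tfrac{1}{2} X_{ab} X'^{ab} \, , \qquad (\star X)^{ab} := \tfrac{1}{2}\, \varepsilon^{ab}{}_{cd} X^{cd} \, , \qquad \star^2 = -1 \, .
\eeq
The invariant matrices on $\fl$ are the real combinations of $1$ and $\star$. Every invariant metric on $\fl$ has signature $(3,3)$ and is a real multiple of
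\beq \label{eq:hL}
X \cdot X' = \tfrac{1}{2} \langle X, \star\, y^2 X' \rangle \, , \qquad y := 1 - \beta \star \, ,
\eeq
for some real $\beta$. The latter is the inverse Immirzi parameter, and $\frac12 \star y^2$ is the matrix $z^2$ of \eqref{eq:Mitsou}.

Given a vierbein, let $\Sigma^{ab} := e^a \we e^b$ and $e := e^0 \we e^1 \we e^2 \we e^3 > 0$. The Hodge operator $*$ acts on 2-forms from the right and is defined by $\Sigma * = \star \Sigma$. It is symmetric and traceless, and $\alpha \we \alpha * = \frac12 \alpha_{ab} \alpha^{ab} e$. The identity $\Sigma^{ab} \we \Sigma^{cd} = -\varepsilon^{abcd} e$ says that $\Sigma^\dagger = \frac{e}{2} \Sigma^{-1} y^2$ on $\fl$. Consequently,
\beq \label{eq:B0}
B_0 := \frac{2}{\varkappa}\, y^{-1} \Sigma \qquad \text{obeys} \qquad B_0^\dagger B_0 = \frac{2e}{\varkappa^2}\, \one \, , \qquad \Tr \big( B_0^\dagger U \big) = \frac{1}{\varkappa} \langle \Sigma \we (\star + \beta) U \rangle
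\eeq
for every $\fl$-valued 2-form $U$.

\section{Plebanski actions} \label{sec:Plebanski}

Let $A$ be a real $G$-connection with curvature $F$ and exterior covariant derivative $\D$. For any invariant matrix $m$ we consider
\beq \label{eq:LP}
L_{\rm P} = \Tr \Big[ B^\dagger F - \frac{1}{2}\, B^\dagger m B - \frac{1}{2}\, \Psi B^\dagger B \Big] + \phi \left( \Tr\, \Psi - \lambda \right) ,
\eeq
whose equations of motion are
\beq \label{eq:eom}
\D B = 0 \, , \qquad F = m B + B \Psi \, , \qquad B^\dagger B = 2\phi\, \one \, , \qquad \Tr\, \Psi = \lambda \, .
\eeq
In components the third equation reads $B_{\mu\nu} \cdot B_{\rho\sigma} = 2\phi\, \epsilon_{\mu\nu\rho\sigma}$. It consists of 21 conditions for every $n$. It has solutions with $\phi \neq 0$ whenever $h$ has at least three positive and three negative directions. A multiplier with Lie algebra indices would impose $B B^\dagger = 2\phi\, \one_n$ instead. The two conditions are equivalent for $n = 6$ and $\phi \neq 0$. For $n > 6$ the second one is impossible, as correctly observed in \cite{Mitsou}, whereas the first one is not.

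Two of the parameters in \eqref{eq:LP} are redundant. A rescaling $h \to c h$ is compensated by dividing $B, \phi$ by $c$ and multiplying $m, \Psi, \lambda$ by $c$. Moreover, $L_{\rm P}$ is unchanged by
\beq \label{eq:shift}
m \to m + c \, , \qquad \Psi \to \Psi - c \, , \qquad \lambda \to \lambda - 6c \, .
\eeq

\section{Derivation of the pure connection action} \label{sec:PC}

For $m = 0$ the Lagrangian \eqref{eq:LP} is \eqref{eq:aux} with $U = F$. Eliminating $B$, $\Psi$ and $\phi$ by \eqref{eq:auxsol} gives $\cV(F)$, that is, the action \eqref{eq:SPC}. By \eqref{eq:V} its variation is $\int \Tr (B^\dagger \D \delta A)$, so its equation of motion is $\D B = 0$, or
\beq
\D \left[ \Big( \Tr \sqrt{F^\dagger F} \Big)\, F \big( F^\dagger F \big)^{-1/2} \right] = 0 \, .
\eeq
The solutions with admissible curvature are thus in one-to-one correspondence with the principal solutions of \eqref{eq:eom}.

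Let us compare this with \cite{Mitsou}. The matrix considered there is $\cX^A{}_B = F^A \we F_B = (F F^\dagger)^A{}_B$. For $n = 6$ it is similar to $F^\dagger F$, and the metric \eqref{eq:hL} reproduces \eqref{eq:Mitsou}. For $n > 6$ and admissible $F$ we have $\fg = {\rm im}\, F \oplus \ker F^\dagger$. On the first summand $\cX$ is similar to $F^\dagger F$, and on the second it vanishes. It therefore has the square root
\beq
\sqrt{\cX} = F \big( F^\dagger F \big)^{-1/2} F^\dagger \, , \qquad \Tr \sqrt{\cX} = \Tr \sqrt{F^\dagger F} \, .
\eeq
So, with $h$ the Killing form, \eqref{eq:SPC} is precisely the extended action discussed in \cite{Mitsou}. It is true that $\Tr \sqrt{\cX}$ is not differentiable in $\cX$ at a singular matrix. But a small variation of the curvature leaves $n-6$ eigenvalues of $\cX$ exactly at zero. The Lagrangian is an analytic function of $F$, and its equations of motion never involve $\cX^{-1}$.

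\section{Derivation of the constraint-free BF action} \label{sec:BF}

Now let $m$ be invertible. We introduce a second 2-form $P$ through
\beq \label{eq:parent}
L' = \Tr \Big[ P^\dagger (F - m B) + \frac{1}{2}\, P^\dagger m P - \frac{1}{2}\, \Psi B^\dagger B \Big] + \phi \left( \Tr\, \Psi - \lambda \right) .
\eeq
This field is auxiliary, with solution $P = B - m^{-1} F$. Substituting it gives
\beq
L' \to L_{\rm P} - \frac{1}{2}\, \Tr \big( F^\dagger m^{-1} F \big) \, .
\eeq
The last term is a Chern--Weil form, because $h m^{-1}$ is invariant, so it does not affect the equations of motion. On the other hand, the part of \eqref{eq:parent} that contains $B$, $\Psi$ and $\phi$ is \eqref{eq:aux} with $U = -mP$. Eliminating these three fields instead gives
\beq
L' \to \Tr \Big[ P^\dagger F + \frac{1}{2}\, P^\dagger m P \Big] + \cV(-mP) \, ,
\eeq
which is \eqref{eq:SBF}.

The equivalence can be checked on the equations of motion. Define $B, \Psi, \phi$ by \eqref{eq:auxsol} with $U = -mP$, so that $-mP = B\Psi$. By \eqref{eq:V}, varying $P$ gives $F + mP - mB = 0$, which is the second equation in \eqref{eq:eom}. Varying $A$ gives $\D P = 0$, which is $\D B = 0$ by the Bianchi identity. Conversely, a principal solution of \eqref{eq:eom} gives a solution of \eqref{eq:SBF} with $P = -m^{-1} B \Psi$.

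Here the restriction to principal solutions is mild. Under \eqref{eq:shift} with $|c| \to \infty$, the matrix $m$ is eventually invertible and $\Psi/\lambda \to \one/6$. On a compact region, every solution of \eqref{eq:eom} with $\phi > 0$ is therefore principal for large enough $|c|$. The BF action of \cite{Mitsou} is the case $\fg = \fl$, $m = (zw)^2$ and $\lambda = \varkappa\Lambda - \Tr\, m$, where $w$ is the free invariant matrix of that paper and its 2-form is $z^2 P$.

\section{The Einstein and Einstein--Yang--Mills sectors} \label{sec:Einstein}

From now on $\fg$ contains a copy of $\fl$ on which $h$ is non-degenerate and which is preserved by $m$. We normalize $h$ so that it takes the form \eqref{eq:hL} on $\fl$, and write $m|_\fl = m_0 + m_1 \star$. The orthogonal complement $\fn$ of $\fl$ satisfies
\beq \label{eq:split}
\fg = \fl \oplus \fn \ \ \text{(as vector spaces)} \, , \qquad [\fl, \fn] \subset \fn \, , \qquad m\, \fn \subset \fn \, .
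\eeq

Take an Einstein metric whose cosmological constant is
\beq \label{eq:Lambda}
\varkappa \Lambda = \lambda + 6 m_0 \, .
\eeq
Let $A$ be its spin connection, and set $B = B_0$ and $\phi = e/\varkappa^2$. The first equation in \eqref{eq:eom} holds because there is no torsion, and the third holds by \eqref{eq:B0}. The curvature is $F = \Sigma\, (\Lambda/3 + W)$, where the Weyl operator $W$ is symmetric, commutes with $*$, and obeys $\Tr\, W = \Tr (*W) = 0$. Using $\star \Sigma = \Sigma *$, the second equation gives
\beq \label{eq:Psi}
\Psi = \frac{\lambda}{6} - \sigma * + \frac{\varkappa}{2} (1 - \beta *) W \, , \qquad \sigma := m_1 + \frac{\beta \varkappa \Lambda}{6} \, .
\eeq
This is symmetric and has trace $\lambda$, so all of \eqref{eq:eom} is satisfied. The solution is principal exactly when
\beq
1 + \frac{3\varkappa}{\lambda}\, {\rm Re} \left[ (1 - i\beta)\, \omega \right] > 0
\eeq
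for each eigenvalue $\omega$ of $W$ on the eigenspace $* = i$. This condition does not depend on the rest of $\fg$. It holds for all Einstein metrics of Petrov types O, N and III, and for all those with sufficiently small Weyl eigenvalues. In the BF formulation it can be met on any compact region by using \eqref{eq:shift}. This proves the first statement of the introduction.

Next let $\fg = \fl \oplus \fk$ be an orthogonal sum of ideals, with $m|_\fk = m_0$. Write $F = F_L + f$ and $B = B_L + b$ accordingly. The constraint becomes $B_L^\dagger B_L = 2\phi - b^\dagger b$. For small $b$ it says that $B_L R^{-1}$ obeys the usual simplicity constraint, where $R := \sqrt{\one - b^\dagger b/2\phi}$. The solutions of that constraint with $\phi \neq 0$ form four sectors, each parametrized by a vierbein \cite{DPF,Mitsou}. In the sector containing the above Einstein solutions,
\beq
B_L = B_0 R \, , \qquad \phi = \frac{e}{\varkappa^2} \, .
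\eeq
Since $m B_0 = B_0 (m_0 + m_1 *)$, the square root drops out of the potential,
\beq
\Tr \big( B^\dagger m B \big) = 2\phi\, \Tr \big[ (m_0 + m_1 *) R^2 \big] + m_0 \Tr \big( b^\dagger b \big) = 12 m_0 \phi - m_1 \Tr \big( b^\dagger b\, * \big) \, .
\eeq
Inserting this solution of the constraint in \eqref{eq:LP}, and using \eqref{eq:B0} and \eqref{eq:Lambda}, we get
\beq \label{eq:tetrad}
L = \frac{1}{\varkappa} \big[ \langle \Sigma R \we (\star + \beta) F_L \rangle - \Lambda e \big] + \Tr \Big[ b^\dagger f + \frac{m_1}{2}\, b^\dagger b\, * \Big] .
\eeq
For $b = 0$ this is the Holst Lagrangian \cite{Holst}.

Now let $\fk$ be the algebra of a compact group. Choose a positive invariant metric on it, with the inverse squared gauge couplings included in its normalization, and let $r$ label an orthonormal basis. Given $\Lambda$ and a length $\ell$, set
\beq \label{eq:family}
m_1 = \frac{\varkappa}{2\ell^2} \, , \qquad h_{rs} = -m_1 \delta_{rs} \, , \qquad b = -\frac{\chi}{m_1} \, .
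\eeq
Choose any $m_0 \neq 0$ for which $\lambda = \varkappa\Lambda - 6m_0 \neq 0$, so that \eqref{eq:SBF} is defined. Then \eqref{eq:tetrad} becomes
\beq \label{eq:EYM}
L = \frac{1}{\varkappa} \Big[ \big\langle \Sigma \sqrt{\one + \varkappa \ell^2 M} \we (\star + \beta) F_L \big\rangle - \Lambda e \Big] + \chi^r \we f^r - \frac{1}{2}\, \chi^r \we \chi^r * \, ,
\eeq
where $M$ is the map $\alpha \mapsto (\alpha \we \chi^r/e)\, \chi^r$ of 2-forms. This expression is exact, and it is analytic in $\ell^2$. At $\ell = 0$ the field $\chi$ has the solution $\chi = -f*$, which leaves the Holst Lagrangian plus $-\frac14 f^r_{ab} f^{r\,ab} e$. This proves the fourth statement. The leading correction, $\frac12 \ell^2 \langle \Sigma M \we (\star + \beta) F_L \rangle$, couples the Riemann tensor to two field strengths. For $\ell^2 = \varkappa$ it is Planck-suppressed, whatever the value of $\Lambda$.

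\section{Canonical analysis} \label{sec:canonical}

The actions \eqref{eq:SPC} and \eqref{eq:SBF} are related to \eqref{eq:LP} by the elimination of auxiliary fields and a topological term. It is therefore enough to analyze \eqref{eq:LP}, which we do for general $\fg$, $h$ and $m$. With $i,j,k,l,r,s$ now denoting spatial indices, define
\beq
E^i := \tfrac{1}{2} \epsilon^{ijk} B_{jk} \, , \qquad Q_i := B_{0i} \, , \qquad H^i := \tfrac{1}{2} \epsilon^{ijk} F_{jk} \, , \qquad K^i := H^i - m E^i \, .
\eeq
The matrix $\Psi$ splits into two symmetric blocks $u^{ij}, w_{ij}$ and a general block $v^i{}_j$, such that up to a divergence
\begin{align}
L_{\rm P} = {} & E^i \cdot \dot{A}_i + A_0 \cdot \D_i E^i + Q_i \cdot K^i + \phi \left( 2 v^i{}_i - \lambda \right) \nonumber \\
& - \frac{1}{2} \left( u^{ij} Q_i \cdot Q_j + 2 v^i{}_j\, Q_i \cdot E^j + w_{ij} E^i \cdot E^j \right) .
\end{align}
We work where $\phi \neq 0$ and $u$ is invertible. Write $v = uV$ and eliminate $Q_i = u^{-1}_{ij} K^j - V_{ij} E^j$. After the redefinition $w \to w + V^T u V$, the terms following the first two become
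\beq
\frac{1}{2}\, \tr \big( u^{-1} Y \big) - V_{ij} K^i \cdot E^j + \phi \left( 2 u^{ij} V_{ij} - \lambda \right) - \frac{1}{2}\, w_{ij} E^i \cdot E^j \, ,
\eeq
where
\beq
Y^{ij} := K^i \cdot K^j \, , \qquad T^{ij} := K^{(i} \cdot E^{j)} \, , \qquad Z := T^{-1} Y T^{-1} \, .
\eeq
The fields $u$ and $V_{(ij)}$ are auxiliary, with solution $u = T/2\phi$ and $V_{(ij)} = \phi Z_{ij}$. Trading $V_{[ij]}$ for a vector $N^i$, we obtain the canonical Lagrangian
\beq \label{eq:can}
L = E^i \cdot \dot{A}_i + A_0 \cdot \cG + N^i \cD_i + \phi\, \cH - \frac{1}{2}\, w_{ij} \cS^{ij} \, ,
\eeq
with the constraints
\beq
\cG := \D_i E^i \, , \quad \cD_i := \epsilon_{ijk} E^j \cdot H^k \, , \quad \cH := \tr \big( T^{-1} Y \big) - \lambda \, , \quad \cS^{ij} := E^i \cdot E^j \, .
\eeq
We use $\approx$ for equality modulo the constraints and their spatial derivatives. Since $m$ is symmetric, $\cD_i \approx 0$ says that $K^i \cdot E^j \approx T^{ij}$. The constraints $\cG$ and $\cD_i$ generate gauge transformations and spatial diffeomorphisms. They therefore commute weakly with all the constraints and with their Poisson brackets. Also $\{ \cS, \cS \} = 0$, since $\cS$ depends only on the momenta. It remains to compute the brackets involving $\cH$.

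As a function of $H^i$ and $E^i$, the Hamiltonian constraint has the derivatives
\beq \label{eq:qp}
q_i := \frac{\partial \cH}{\partial H^i} = 2 T^{-1}_{ij} K^j - Z_{ij} E^j \, , \qquad p_i := \frac{\partial \cH}{\partial E^i} = - m q_i - Z_{ij} K^j \, .
\eeq
Using only $\cD \approx \cS \approx 0$ and $T^{-1} Y = ZT$, we find
\beq \label{eq:qrel}
q_i \cdot E^j \approx 2 \delta_i^j \, , \qquad q_i \cdot q_j \approx 0 \, , \qquad q_i \cdot K^j \approx (ZT)_i{}^j \, .
\eeq
Let $\cH[\phi] := \int \phi \cH$. Since $\delta H^i = \epsilon^{ikl} \D_k \delta A_l$,
\beq
\{ \cH[\phi], \cH[\phi'] \} = \int \left( \phi\, \partial_k \phi' - \phi' \partial_k \phi \right) \epsilon^{ikl} q_i \cdot p_l \approx 0 \, ,
\eeq
because $q_i \cdot p_l \approx - q_i \cdot m q_l - (ZTZ)_{il}$ is symmetric.

Next let $\cS[w] := \frac12 \int w_{ij} \cS^{ij}$ and $\delta_w := \{ \,\cdot\, , \cS[w] \}$. Then
\beq \label{eq:flow}
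\delta_w E^i = 0 \, , \qquad \delta_w A_i = w_{ij} E^j \, , \qquad \delta_w H^i = \epsilon^{ikl} \left( E^s \partial_k w_{ls} + w_{ls} \D_k E^s \right) .
\eeq
In $\delta_w \cH = q_i \cdot \delta_w H^i$ the term with $\partial w$ vanishes weakly, by \eqref{eq:qrel} and the symmetry of $w$. Hence
\beq
\delta_w \cH \approx w_{ls}\, \Xi^{ls} \, , \qquad \Xi^{ls} := \epsilon^{ik(l} q_i \cdot \D_k E^{s)} \, .
\eeq
As $\phi \neq 0$, the preservation of $\cS$ in time gives the six secondary constraints $\Xi \approx 0$. These also ensure the preservation of $\cH$.

We now need $\{ \Xi, \cS \}$. For $n > 6$ there is a potential difficulty. The vector $q_i$ depends on the magnetic field, so this bracket could be a differential operator. We show that it is not. The difference $\delta_w \cH - w_{ls} \Xi^{ls}$ is a combination of $\cD$ and $\cS$, and $\delta_{w'}$ preserves both weakly. Therefore
\beq \label{eq:second}
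w_{ls}\, \delta_{w'} \Xi^{ls} \approx \delta_{w'} \delta_w \cH = \epsilon^{ikl} w'_{kr} w_{ls}\; q_i \cdot [E^r, E^s] + \cH'' \big( \delta_w H, \delta_{w'} H \big) \, ,
\eeq
where $\cH''$ is the Hessian in $H^i$ at fixed $E^i$.

To compute it, fix a point of the constraint surface. By \eqref{eq:qrel}, the vectors $E^i$ and $q_i$ at this point span a non-degenerate six-dimensional subspace of $\fg$. Let $\perp$ denote the projection on its orthogonal complement. Keeping these six vectors fixed, any $K'^i$ with $K'^{[i} \cdot E^{j]} = 0$ can be written uniquely as
\beq
K'^i = \alpha^i{}_j E^j + \tfrac{1}{2} T'^{ij} q_j + \nu^i \, , \qquad \nu^i = K'^i_\perp \, ,
\eeq
with $T'^{ij} = K'^i \cdot E^j$ symmetric. Then $Y'^{ij} = (\alpha T' + T' \alpha^T)^{ij} + \nu^i \cdot \nu^j$, and so
\beq \label{eq:Hnu}
\cH(K') = 2\, \tr\, \alpha + T'^{-1}_{ij}\, \nu^i \cdot \nu^j - \lambda \, .
\eeq
The variables $(\alpha, T', \nu)$ are linear coordinates on the subspace $\cD = 0$. The original point has $\nu = 0$, by the first equation in \eqref{eq:qp}. The variations $\delta_w H$ lie in this subspace, because $\delta_w \cD \approx 0$. By \eqref{eq:Hnu} the Hessian only sees their $\perp$ components, and the $\partial w$ term of \eqref{eq:flow} has no such component. We conclude that $w_{ls}\, \delta_{w'} \Xi^{ls} \approx \Delta(w,w')$, with
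\begin{align}
\Delta(w,w') & := \epsilon^{ikl} w'_{kr} w_{ls}\; q_i \cdot [E^r, E^s] + 2\, T^{-1}_{ij}\, \nu^i(w) \cdot \nu^j(w') \, , \label{eq:Delta} \\
\nu^i(w) & := \epsilon^{ikl} w_{ls} \left( \D_k E^s \right)_\perp . \nonumber
\end{align}
No derivative of $w$ or $w'$ appears, so $\Delta$ is a $6 \times 6$ matrix at each point.

Wherever $T$ and $\Delta$ are invertible, the preservation of $\Xi$ determines the multiplier $w$ algebraically, and the Dirac algorithm ends. Since $\{ \cS, \cS \} = 0$, the bracket matrix of $(\cS, \Xi)$ is block-triangular and invertible, so these twelve constraints are second class. With $w(\phi)$ the multiplier just determined, $\cH[\phi] - \cS[w(\phi)]$ commutes weakly with $\Xi$. By the above it does so with all the other constraints too. There are thus $n + 4$ first-class constraints, and the number of degrees of freedom is
\beq \label{eq:dof}
\frac{1}{2} \left[ 6n - 2(n+4) - 12 \right] = 2n - 10 \, .
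\eeq

We must still show that $T$ and $\Delta$ are invertible somewhere. Take a space-like slice of an Einstein solution of section \ref{sec:Einstein}. At a given point choose coordinates and a frame with $e^0 = \ed t$ and $e^i = \ed x^i$. The block $u$ is given by $u^{ij} e = (e^0 \we e^i) \Psi \we (e^0 \we e^j)$, so \eqref{eq:Psi} yields
\beq
T^{ij} = 2\phi \left[ \sigma \delta^{ij} + O(\varkappa W) \right] .
\eeq
If $\sigma \neq 0$, this is invertible when the Weyl components are small compared to $|\sigma|/\varkappa$.

As for $\Delta$, let $(J_i)^{ab} := \epsilon^{iab}$ be the rotation generators, with $[J_i, J_j] = -\epsilon_{ijk} J_k$. Write $2y^{-1}/\varkappa = \zeta_0 + \zeta_1 \star$, so that $\zeta_0 = 2/[\varkappa (1+\beta^2)]$. Then $E^i = (\zeta_0 + \zeta_1 \star) J_i$, and
\beq
[E^r, E^s] = - \epsilon^{rsj} (\zeta_0 + \zeta_1 \star) E^j \, , \qquad E^i \cdot \star E^j = -\frac{2}{\varkappa^2}\, \delta^{ij} \, , \qquad \star E^i \cdot \star E^j = 0 \, .
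\eeq
All fields lie in $\fl$, which is spanned by $E^i$ and $q_i$, so $\nu^i(w) = 0$. The relations \eqref{eq:qrel} force $q_i = -\varkappa^2 \star E^i + c_{ij} E^j$ with $c_{ij}$ antisymmetric. Hence $q_i \cdot \star E^j$ is antisymmetric. It drops out of \eqref{eq:Delta}, because $\epsilon^{ikl} \epsilon^{jrs} w'_{kr} w_{ls}$ is symmetric in $i,j$. What remains is
\beq \label{eq:DeWitt}
\Delta(w,w') = 2\zeta_0 \left( w_{ij} w'_{ij} - w_{ii} w'_{jj} \right) ,
\eeq
which is non-degenerate. By continuity, \eqref{eq:dof} holds on an open set containing these Einstein data. For $\sigma \neq 0$ this includes the maximally symmetric vacuum.

This open set contains exact solutions with non-zero gauge fields. Take $\fg = \fl \oplus \mathfrak{su}(2)$ as in section \ref{sec:Einstein}, with $\Lambda > 0$ and $\sigma \neq 0$. Let $I_i$ be generators of $\mathfrak{su}(2)$ with the same brackets as $J_i$. The data that are invariant under translations, and under rotations combined with the action of $J_i + I_i$, are
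\beq
A_i = (a_1 + a_2 \star) J_i + a_3 I_i \, , \qquad E^i = (x_1 + x_2 \star) J_i + x_3 I_i \, .
\eeq
By symmetry $\cG$ and $\cD$ vanish, while $\cS$, $\Xi$ and $\cH$ reduce to three functions of these six constants. Their differentials are independent on flat-slicing de Sitter data. Indeed, $\{ \Xi, \cS \} \neq 0$ by \eqref{eq:DeWitt}, and $\{ \cH, \cS \} \approx 0$, so a dependence would make $\ed \cH$ proportional to $\ed \cS$. Then $E^i$ would be constant in time, contradicting the expansion. The three constraints contain $(a_3, x_3)$ only at second order, so the implicit function theorem solves them for all small $(a_3, x_3)$. With constant $\phi$ the evolution preserves the symmetry and is an analytic system of ordinary differential equations. Its local solutions are principal by continuity, and they have $f \neq 0$ wherever $a_3 \neq 0$.

\section{The linearized theory over (A)dS} \label{sec:linear}

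We now expand \eqref{eq:LP} around the solution of section \ref{sec:Einstein} with $W = 0$. This is (anti-)de Sitter space-time, or Minkowski space-time if $\Lambda = 0$, and $\bar{\Psi} = \lambda/6 - \sigma *$. By \eqref{eq:split}, the $\fn$-valued fluctuations $a$ and $b$ of $A$ and $B$ do not mix with the others at second order. The other fluctuations are governed by \eqref{eq:LP} for $\fg = \fl$, hence by the linearized Holst action. They describe the two polarizations of a graviton with positive kinetic energy. For $a$ and $b$ we find
\beq \label{eq:L2}
L_2 = \Tr \Big[ b^\dagger \bar{\D} a - \frac{1}{2}\, b^\dagger \left( \mu b - \sigma b\, * \right) + \frac{1}{2}\, \bar{B}^\dagger [a \we a] \Big] , \qquad \mu := m|_\fn + \frac{\lambda}{6} \, .
\eeq
If $\sigma = 0$ the Hodge operator drops out and there is no Maxwell term. We exclude this degenerate case.

In a local inertial frame write $b = b_i\, e^0 \we e^i + \frac12 \epsilon_{ijk} \pi^i e^j \we e^k$. The component $a_0$ enters linearly and imposes $n - 6$ Gauss laws. To leading order in derivatives, counting $b$ as one derivative,
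\beq
L_2 = \pi^i \cdot \dot{a}_i + a_0 \cdot \partial_i \pi^i + b_i \cdot \xi^i + \frac{\sigma}{2} \left( \pi^i \cdot \pi^i - b_i \cdot b_i \right) , \qquad \xi^i := \epsilon^{ijk} \partial_j a_k - \mu \pi^i \, .
\eeq
Eliminating $b_i = \xi^i/\sigma$, we obtain the energy density of the short-wavelength modes,
\beq \label{eq:energy}
\mathcal{E} = -\frac{1}{2\sigma} \left( \xi^i \cdot \xi^i + \sigma^2\, \pi^i \cdot \pi^i \right) .
\eeq
The Gauss laws and their gauge transformations remove the longitudinal parts of $\pi^i$ and $a_i$. Each generator of $\fn$ thus carries two polarizations, and the total is $2 + 2(n-6)$.

This agrees with \eqref{eq:dof}, so no mode appears only at the non-linear level, in contrast with the deformed theories of \cite{KM}. We also see that the linearized constraints are those of GR, together with $n-6$ Gauss laws for separate fields. They are therefore independent, as the count \eqref{eq:dof} requires. This completes the proof of the second statement.

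\section{No go for non-product groups} \label{sec:ghost}

For transverse modes of given non-zero wave number, $\xi^i$ and $\pi^i$ can be chosen independently. By \eqref{eq:energy}, each negative direction of $\sigma h|_\fn$ then gives two modes of positive kinetic energy, and each positive direction gives two ghosts. The vacuum is therefore ghost-free if and only if
\beq \label{eq:noghost}
\sigma\, h|_\fn \ \text{is negative definite} \, .
\eeq
Assume that this holds. The adjoint action of $\fl$ on $\fn$ preserves a definite metric, so it maps $\fl$ into a compact orthogonal algebra. Since $\fl$ is simple, this map is either zero or injective. If it were injective, the trace form of the representation would be a definite invariant metric on $\fl$, and there is none. Hence $[\fl, \fn] = 0$. For $X \in \fl$ and $X', X'' \in \fn$ we then have
\beq
X \cdot [X', X''] = [X, X'] \cdot X'' = 0 \, ,
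\eeq
so $\fn$ is an ideal. It has a definite invariant metric, so it is the algebra $\fk$ of a compact group. This proves the third statement.

Conversely, every compact $\fk$ occurs, since the sign of $h|_\fk$ can be chosen to satisfy \eqref{eq:noghost}. The last term of \eqref{eq:L2} then vanishes. Eliminating $b$ leaves Maxwell fields with theta terms,
\beq
L_2 = \frac{1}{2}\, \Tr \Big[ f^\dagger \big( \mu^2 + \sigma^2 \big)^{-1} \left( \mu f + \sigma f * \right) \Big] , \qquad f = \ed a \, .
\eeq
For the BF family \eqref{eq:family} we have $\sigma h_{rs} = -m_1^2 (1 + \beta \Lambda \ell^2/3)\, \delta_{rs}$. It is ghost-free for all sufficiently small $\ell$, and for all $\ell$ if $\beta\Lambda = 0$.

For the pure connection action $\sigma = \beta\lambda/6$, so the Immirzi parameter must be finite. On a general Einstein background the gauge field Lagrangian is then $\frac12 \Tr (f^\dagger f \Psi^{-1})$, with $\Psi = \frac{\varkappa}{2} (1 - \beta *)(\Lambda/3 + W)$. This approximates the Maxwell Lagrangian only where the Weyl curvature is small compared to $\Lambda$. The invariant matrix $m$ of the BF action is what lifts this restriction.

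The obstruction to unification in a simple group is therefore not a lack of solutions, nor a second graviton. It is the sign of the kinetic energy of the gauge fields that carry Lorentz indices, and the outcome is the direct product familiar from the Coleman--Mandula theorem \cite{CM}. Our classification concerns the vacua in which the connection takes values in a Lorentz subalgebra. It does not cover vacua with further expectation values, such as the frame-Higgs configurations of \cite{LSS}. We have also not addressed the well-posedness of the Cauchy problem, or the coupling to scalars and fermions.

\begin{thebibliography}{99}

\bibitem{KP} K.~Krasnov and R.~Percacci, Class.\ Quant.\ Grav.\ {\bf 35} (2018) 143001, arXiv:1712.03061.

\bibitem{Plebanski} J.~F.~Plebanski, J.\ Math.\ Phys.\ {\bf 18} (1977) 2511.

\bibitem{CJD} R.~Capovilla, T.~Jacobson and J.~Dell, Class.\ Quant.\ Grav.\ {\bf 8} (1991) 59.

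\bibitem{Krasnov2011} K.~Krasnov, Phys.\ Rev.\ Lett.\ {\bf 106} (2011) 251103, arXiv:1103.4498.

\bibitem{Mitsou} E.~Mitsou, Class.\ Quant.\ Grav.\ {\bf 36} (2019) 045008, arXiv:1901.11312.

\bibitem{HK} Y.~Herfray and K.~Krasnov, arXiv:1503.08640.

\bibitem{Krasnov2017} K.~Krasnov, Class.\ Quant.\ Grav.\ {\bf 35} (2018) 147001, arXiv:1708.07694.

\bibitem{Peldan} P.~Peld\'an, Phys.\ Rev.\ D {\bf 46} (1992) R2279, arXiv:hep-th/9204069.

\bibitem{CP} S.~Chakraborty and P.~Peld\'an, Int.\ J.\ Mod.\ Phys.\ D {\bf 3} (1994) 695, arXiv:gr-qc/9403002.

\bibitem{TGK} A.~Torres-Gomez and K.~Krasnov, Phys.\ Rev.\ D {\bf 81} (2010) 085003, arXiv:0911.3793.

\bibitem{Smolin} L.~Smolin, Phys.\ Rev.\ D {\bf 80} (2009) 124017, arXiv:0712.0977.

\bibitem{LSS} A.~G.~Lisi, L.~Smolin and S.~Speziale, J.\ Phys.\ A {\bf 43} (2010) 445401, arXiv:1004.4866.

\bibitem{AK} S.~Alexandrov and K.~Krasnov, Class.\ Quant.\ Grav.\ {\bf 26} (2009) 055005, arXiv:0809.4763.

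\bibitem{Speziale} S.~Speziale, Phys.\ Rev.\ D {\bf 82} (2010) 064003, arXiv:1003.4701.

\bibitem{KM} K.~Krasnov and E.~Mitsou, Class.\ Quant.\ Grav.\ {\bf 38} (2021) 205009, arXiv:2106.05803.

\bibitem{Neiman} Y.~Neiman, arXiv:2410.18377.

\bibitem{Reisenberger} M.~P.~Reisenberger, Class.\ Quant.\ Grav.\ {\bf 16} (1999) 1357, arXiv:gr-qc/9804061.

\bibitem{DPF} R.~De Pietri and L.~Freidel, Class.\ Quant.\ Grav.\ {\bf 16} (1999) 2187, arXiv:gr-qc/9804071.

\bibitem{BHNR} E.~Buffenoir, M.~Henneaux, K.~Noui and Ph.~Roche, Class.\ Quant.\ Grav.\ {\bf 21} (2004) 5203, arXiv:gr-qc/0404041.

\bibitem{Higham} N.~J.~Higham, \emph{Functions of Matrices: Theory and Computation} (SIAM, 2008).

\bibitem{Holst} S.~Holst, Phys.\ Rev.\ D {\bf 53} (1996) 5966, arXiv:gr-qc/9511026.

\bibitem{CM} S.~Coleman and J.~Mandula, Phys.\ Rev.\ {\bf 159} (1967) 1251.

\end{thebibliography}
\end{document}
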